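\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dP}{\mathbb P}
\newcommand{\dE}{\mathbb E}
\newcommand{\pP}{\mathbf P}
\newcommand{\pE}{\mathbf E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\w}{\omega}
\newcommand{\1}{\mathbf 1}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title[The sharp threshold for the invariance principle on $\Z^{2+1}$]{The sharp threshold for the invariance principle of the $(2+1)$-dimensional directed polymer}
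\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{directed polymer, invariance principle, critical window, Janson's inequality}

\begin{abstract}
We determine all sequences of disorder strengths for which the rescaled directed polymer in space dimension two converges, in probability, to Brownian motion. This happens if and only if the sequence lies below the critical window. In particular, the invariance principle extends from the subcritical regime to the whole quasi-critical regime, where the partition function vanishes in the limit, and it fails in and above the window. In the subcritical regime we prove that it holds almost surely. No concentration inequality is assumed for the environment.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

A directed polymer is a random walk reweighted by the values of a random environment along its path. Let $\pP_x$ be the law of the simple random walk $S$ on $\Z^2$ started at $x$, and let $\pP=\pP_0$. The environment is an i.i.d.\ family $\w=(\w_{n,z})_{n\ge1,z\in\Z^2}$ with law $\dP$. We assume that, for some $\beta_0>0$,
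\[
\dE[\w_{n,z}]=0,\qquad \dE[\w_{n,z}^2]=1,\qquad \lambda(\beta):=\log\dE[e^{\beta\w_{n,z}}]<\infty\quad\text{for }|\beta|\le2\beta_0 .
\]
For $\beta\in(0,\beta_0]$ put $\xi_{n,z}:=e^{\beta\w_{n,z}-\lambda(\beta)}$ and $W_{s,t}:=\prod_{s<n\le t}\xi_{n,S_n}$. The polymer measure and the partition function are
\[
\pP^\w_{\beta,N}(dS):=\frac{W_{0,N}}{Z_N}\,\pP(dS),\qquad Z_N:=\pE[W_{0,N}].
\]
We measure the distance to criticality by
\begin{equation}\label{eq:Theta}
\Theta_N(\beta):=\frac1{\sigma(\beta)^2}-R_N,\qquad \sigma(\beta)^2:=\Var(\xi_{n,z}),\qquad R_N:=\sum_{n=1}^N\pP(S_{2n}=0)=\frac{\log N}\pi+O(1).
\end{equation}
The choice $\beta_N=\widehat\beta/\sqrt{R_N}$ with $\widehat\beta<1$ is the \emph{subcritical regime}. There $\Theta_N(\beta_N)$ has order $\log N$ and $Z_N$ has a positive limit in law \cite{CSZ17}. The range $1\ll\Theta_N(\beta_N)\ll\log N$ is the \emph{quasi-critical regime} \cite{CCR}, in which $Z_N\to0$ in probability. Sequences for which $\Theta_N(\beta_N)$ has a finite limit form the \emph{critical window} \cite{CSZ23}. The \emph{supercritical regime} $\Theta_N(\beta_N)\to-\infty$ includes every fixed $\beta>0$.

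\subsection{Main results}
Let $X^{(N)}\in C[0,1]:=C([0,1],\R^2)$ be the linear interpolation of $n/N\mapsto S_n/\sqrt N$. Let $B$ be a standard planar Brownian motion, whose law we also denote by $\pP$. The quenched invariance principle is the weak convergence
\begin{equation}\label{eq:IP}
\pP^\w_{\beta_N,N}\big(X^{(N)}\in\cdot\,\big)\longrightarrow\pP\big(\tfrac1{\sqrt2}B\in\cdot\,\big),\qquad N\to\infty .
\end{equation}
Gabriel \cite[Theorem 1.2]{Gab} proved \eqref{eq:IP} in $\dP$-probability in the subcritical regime, for environments that satisfy a concentration inequality. We find its exact range of validity.

\begin{theorem}\label{thm:main}
Let $(\beta_N)$ be any sequence in $(0,\beta_0]$. Then \eqref{eq:IP} holds in $\dP$-probability if and only if $\Theta_N(\beta_N)\to+\infty$.

Moreover, along a subsequence on which $\Theta_N(\beta_N)$ is bounded above, the law of $X^{(N)}$ under $\pP^\w_{\beta_N,N}$ does not converge in $\dP$-probability to the law of $\kappa B$ for any $\kappa>0$.
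\end{theorem}

The divergence of $\Theta_N(\beta_N)$ may be arbitrarily slow. The positive half of the theorem follows from a non-asymptotic bound, whose proof only uses that the $\xi_{n,z}$ are positive and i.i.d.\ with mean $1$ and variance $\sigma^2$.

\begin{theorem}\label{thm:rate}
There is a universal constant $C$ such that, whenever $\Theta:=\Theta_N(\beta)\ge2$ and $F:C[0,1]\to[-1,1]$ is $1$-Lipschitz,
\[
\dE\Big|\pE^\w_{\beta,N}\big[F(X^{(N)})\big]-\pE\big[F(X^{(N)})\big]\Big|\le C\sqrt{\frac{\log\Theta}{\Theta}} .
\]
\end{theorem}

Since $\sigma(\beta)^{-2}=\beta^{-2}-\dE[\w_{1,0}^3]\beta^{-1}+O(1)$ as $\beta\to0$, Theorem~\ref{thm:main} settles the classical parametrisation, including its critical point.

\begin{corollary}
For $\beta_N=\widehat\beta/\sqrt{R_N}$ with $\widehat\beta>0$, \eqref{eq:IP} holds in $\dP$-probability if and only if either $\widehat\beta<1$, or $\widehat\beta=1$ and $\dE[\w_{1,0}^3]<0$.
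\end{corollary}

Our last result answers a question raised in \cite[Section 1.2]{Gab}.

\begin{theorem}\label{thm:as}
For $\beta_N=\widehat\beta/\sqrt{R_N}$ with $\widehat\beta\in(0,1)$, \eqref{eq:IP} holds $\dP$-almost surely.
\end{theorem}

\begin{remark}
The negative half of Theorem~\ref{thm:main} concerns the law of the whole path. We do not prove that the endpoint alone fails to be Gaussian, and we do not identify the limit inside the critical window.
\end{remark}

\subsection{Comparison to the literature}
In dimension $d\ge3$, Comets and Yoshida \cite{CY} proved the invariance principle throughout weak disorder. In $d=2$, Feng \cite{Fe} treated the endpoint for $\beta_N^2R_N\to0$, and to our knowledge the regime of \cite{Gab} was the largest in which \eqref{eq:IP} was known. All these results rely on $Z_N$ staying away from zero.

Closer to criticality, the work we know of concerns partition functions. Their spatial averages have Gaussian fluctuations in the quasi-critical regime \cite{CCR}. In the critical window they converge to the Stochastic Heat Flow \cite{CSZ23}, and the associated path measures were constructed in \cite{CM}. Gu and Tsai \cite{GT} found the typical size of the flow on small balls by splitting time into geometric blocks, building on \cite{CD}. For Gaussian disorder, this was combined in \cite{KPZ} with the negative moment bounds of \cite{LX} to construct the critical KPZ process. The randomness of the flow makes the failure of \eqref{eq:IP} inside the window the expected answer. Above the window, local extinction and the order of the free energy are known \cite{BCT,BN}, and for fixed $\beta$ the endpoint is localised in the Ces\`aro sense \cite{CSY}.

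The closest predecessor of our method is the work of Berger and Nakajima \cite{BN}. They show that a bound on the logarithmic energy of the endpoint law propagates, with probability close to one, across a time block of critical length. We propagate a similar quantity across all dyadic scales, from an arbitrary initial law.

\subsection{Background and outline of the proof}
Suppose that the endpoint law at time $t$ has small logarithmic energy at scale $\sqrt t$. Then $Z_{2t}/Z_t$ has conditional variance of order about $1/\Theta_t$. The sum of these variances over dyadic scales can diverge, so Chebyshev's inequality cannot control the denominator of the polymer measure. We use instead Janson's inequality \cite{Ja,RW}. It gives an exponentially small lower tail from second moments alone, and it is efficient here because planar walks started far apart rarely meet. An induction over scales then yields Theorem~\ref{thm:rate}.

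For the converse, let $m$ be a scale slightly below the critical one and $K=N/m$. A macroscopic region consists of about $K^2$ boxes of duration $m$ and width $\sqrt m$, and a path visits about $K$ of them. We show that a suitable increasing event in a box raises $\log Z_N$ by an amount comparable to the polymer mass of that box. As in the variance bounds of Wehr--Aizenman \cite{WA} and Newman--Piza \cite{NP}, this forces fluctuations of order $K/\sqrt{K^2}=1$. The main work is to obtain this response inside a supercritical polymer, whose boundary conditions on a box are arbitrary.

\subsection{Structure of the article}
Section~\ref{sec:reg} contains the induction over scales. Section~\ref{sec:below} proves Theorems~\ref{thm:rate} and~\ref{thm:as}, and Section~\ref{sec:above} completes the proof of Theorem~\ref{thm:main}. Two auxiliary lemmas are proved in the appendices.

\subsection{Notation}
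We omit $\beta$ when it is clear. Let $\cF_t:=\sigma(\w_{n,z}:n\le t)$, $q_n(z):=\pP(S_n=z)$ and $u_n:=q_{2n}(0)$. Recall that $q_n\le C/n$ and $\frac1{4n}\le u_n\le\frac1{\pi n}$. For a finitely supported probability $f$ on $\Z^2$ we write $\pP_f:=\sum_xf(x)\pP_x$ and
\[
Z_t(f,z):=\pE_f[W_{0,t};S_t=z],\qquad Z_t(f):=\pE_f[W_{0,t}],\qquad \pP^\w_{f,t}(dS):=\frac{W_{0,t}}{Z_t(f)}\pP_f(dS),
\]
and we write $x$ for $f=\delta_x$. The point-to-point partition function without the two end weights is
\[
Z^\circ_{s,t}(u,v):=\pE_u\Big[\prod_{0<n<t-s}\xi_{s+n,S_n};\,S_{t-s}=v\Big].
\]
For two paths, $I_\ell:=\#\{1\le n\le\ell:S_n=S'_n\}$, so that $\dE[W_{0,\ell}(S)W_{0,\ell}(S')]=(1+\sigma^2)^{I_\ell}$.

We use $|\cdot|_p$ for $\ell^p(\Z^2)$ and $\|\cdot\|_p$ for $L^p(\dP)$. The \emph{energy} at scale $t$ is the seminorm given by
\[
[g]_t^2:=\sum_{n=1}^t|g*q_n|_2^2 .
\]
It increases with $t$. Since $|g*q_n|_2^2\le|g|_1^2u_n$, for $0\le r<t$ we have
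\begin{equation}\label{eq:scale}
[g]_t^2\le[g]_r^2+|g|_1^2(R_t-R_r),\qquad R_t-R_r\le\frac1\pi\Big(1+\log\frac t{r+1}\Big).
\end{equation}
Harris' inequality refers to the positive correlation of increasing functions of independent variables. The constants $c,C>0$ may change from line to line.

\section{Regularisation of the polymer endpoint}\label{sec:reg}

This section shows that below the critical window the polymer spreads out any initial law. Define
\[
\cN_t:=\frac1{Z_t(f)}\sum_xf(x)\,[Z_t(x,\cdot)]_t .
\]
This is the energy of the law of $S_t$ given $S_0$, averaged under $\pP^\w_{f,t}$. By the triangle inequality it dominates the energy of the law of $S_t$.

\begin{proposition}\label{prop:reg}
There is a universal $C_0$ with the following property. If $t\ge1$, $\Theta_t\ge C_0$ and $f$ is a finitely supported probability, there is an event $G\in\cF_t$ with $\dP(G^c)\le C_0\Theta_t^{-1/2}$ such that
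\[
\cN_t^2\le9\log\Theta_t\ \text{ on }G,\qquad \dE\Big[\1_G\,\pE^\w_{f,t}\big[\max_{n\le t}|S_n-S_0|\big]\Big]\le C_0\sqrt t .
\]
\end{proposition}

We need three second moment bounds. They are variants of known estimates (see for instance \cite{BN,GT}) and are proved in Appendix~\ref{app:mom}.

\begin{lemma}\label{lem:mom}
Let $\Theta_\ell\ge1$ and let $f$ be a probability on $\Z^2$.
\begin{enumerate}
\item[(i)] $\pE_f^{\otimes2}[(1+\sigma^2)^{I_\ell}-1]\le[f]_\ell^2/\Theta_\ell$. Hence $\Var\pE_f[HW_{0,\ell}]\le[f]_\ell^2/\Theta_\ell$ if $|H|\le1$.
\item[(ii)] For $0\le r\le\ell$, we have $\dE\big[[Z_\ell(f,\cdot)]_r^2\big]\le C\sqrt{r/\ell}\,\big(1+[f]_\ell^2/\Theta_\ell\big)$.
\item[(iii)] If $\ell=3m$ and $\phi,\psi\ge0$ have mass at most $1$, then
\[
\Big\|m\sum_{u,v}\phi(u)Z^\circ_{0,\ell}(u,v)\psi(v)\Big\|_2^2\le C(1+[\phi]_\ell^2)(1+[\psi]_\ell^2).
\]
\end{enumerate}
\end{lemma}

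\subsection{A lower tail from second moments}

\begin{lemma}\label{lem:janson}
If $\Theta_\ell\ge1$ and $f$ is a finitely supported probability, then
\[
\dP\big(Z_\ell(f)\le\tfrac34\big)\le\exp\Big(-\frac{\min(\Theta_\ell,R_\ell)}{64\,[f]_{2\ell}^2}\Big).
\]
\end{lemma}

\begin{proof}
We follow the proof of Janson's inequality \cite{Ja}. Write $Z=Z_\ell(f)$ and $\Delta:=\pE_f^{\otimes2}[(1+\sigma^2)^{I_\ell};I_\ell\ge1]$. For a path $\gamma$, let $\dP^\gamma:=W_{0,\ell}(\gamma)\dP$. This is a product measure that differs from $\dP$ only along $\gamma$. Split $Z=Z_\gamma+Z'_\gamma$, where $Z_\gamma$ collects the paths that meet $\gamma$ at some time in $[1,\ell]$. The variable $Z'_\gamma\le Z$ has the same law under $\dP^\gamma$ and $\dP$. For $s\ge0$, the inequalities of Harris and Jensen give
\[
\dE^\gamma[e^{-sZ}]\ge\dE^\gamma[e^{-sZ_\gamma}]\,\dE^\gamma[e^{-sZ'_\gamma}]\ge\big(1-s\,\dE^\gamma[Z_\gamma]\big)\,\dE[e^{-sZ}] .
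\]
Averaging over $\gamma\sim\pP_f$ yields $\dE[Ze^{-sZ}]\ge(1-s\Delta)\dE[e^{-sZ}]$. Integrating in $s$, we get $\log\dE[e^{-sZ}]\le-s+s^2\Delta/2$. Markov's inequality with $s=1/(4\Delta)$ gives $\dP(Z\le\frac34)\le e^{-1/(32\Delta)}$.

It remains to bound $\Delta$. Two walks started from $f$ meet on average $[f]_{2\ell}^2$ times during $[1,2\ell]$. The Markov property at the first meeting gives $\pP_f^{\otimes2}(I_\ell\ge1)\le[f]_{2\ell}^2/R_\ell$. With Lemma~\ref{lem:mom}(i), $\Delta\le[f]_\ell^2/\Theta_\ell+[f]_{2\ell}^2/R_\ell$.
\end{proof}

\subsection{Induction over scales}

\begin{proof}[Proof of Proposition~\ref{prop:reg}]
Let $t_k:=\lceil2^{-k}t\rceil$ and $\theta_k:=\Theta_{t_k}$. Let $k_*$ be the first $k\ge0$ with $R_{t_k}\le\theta_k^{1/2}$. It exists because $R_1=\frac14$, and $t_k\ge2$ for $k<k_*$. Put $s_k:=t_{k+1}$ for $k<k_*$ and $s_{k_*}:=0$. Step $k$ runs from $s_k$ to $t_k$ and has length $\ell_k:=t_k-s_k$. For $k<k_*$,
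\[
t_k/3\le\ell_k\le s_k,\qquad \tfrac1{12}\le\theta_{k+1}-\theta_k\le1,\qquad R_{\ell_k}\ge\theta_k^{1/2}-1 .
\]
Define
\[
\rho_k:=\frac{Z_{t_k}(f)}{Z_{s_k}(f)},\qquad G_k:=\big\{\rho_k\ge\tfrac34,\ \cN_{t_k}^2\le9\log\theta_k\big\},\qquad G:=\bigcap_{k=0}^{k_*}G_k .
\]
Fix $k\le k_*$ and condition on $\cF_{s_k}$. If $k<k_*$, assume that $G_{k+1}$ holds. Under $\pP^\w_{f,s_k}$, let $p$ be the law of $S_0$, let $f^x$ be the law of $S_{s_k}$ given $S_0=x$, and let $\bar f:=\sum_xp(x)f^x$. Writing $\widetilde Z$ for partition functions in the environment shifted by time $s_k$, we have $\rho_k=\widetilde Z_{\ell_k}(\bar f)$.

\emph{The ratio.} For $k<k_*$, \eqref{eq:scale} gives $[\bar f]_{2\ell_k}^2\le9\log\theta_{k+1}+1$. By Lemma~\ref{lem:janson}, the conditional probability of $\{\rho_k<\frac34\}$ is at most $\exp(-c\,\theta_k^{1/2}/\log\theta_k)\le C\theta_k^{-3}$.

\emph{The energy.} Let $r:=\lfloor\ell_k\theta_k^{-12}\rfloor$ and $V:=\sum_xp(x)[\widetilde Z_{\ell_k}(f^x,\cdot)]_r$. By \eqref{eq:scale}, if $C_0$ is large,
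\[
\cN_{t_k}\le V/\rho_k+\sqrt{R_{t_k}-R_r}\le V/\rho_k+2\sqrt{\log\theta_k}.
\]
We have $\sum_xp(x)[f^x]_{\ell_k}\le\theta_k^{1/2}$. Indeed, this sum is at most $\cN_{s_k}$ if $k<k_*$, and it equals $R_{t_k}^{1/2}$ if $k=k_*$. Since $\Theta_{\ell_k}\ge\theta_k$, Lemma~\ref{lem:mom}(ii) gives $\dE[V\mid\cF_{s_k}]\le C\theta_k^{-3}$. Finally, $G_k$ holds as soon as $V\le\frac34\le\rho_k$.

Summing over $k$ and using $\theta_k\ge\Theta_t+k/12$, we obtain
\begin{equation}\label{eq:G}
\dP(G^c)\le\dP\big(Z_{t_{k_*}}(f)<\tfrac34\big)+C\Theta_t^{-2}.
\end{equation}
By Chebyshev's inequality and Lemma~\ref{lem:mom}(i), the first term is at most $16R_{t_{k_*}}/\theta_{k_*}\le16\,\Theta_t^{-1/2}$.

\emph{The displacement.} Let $H_k:=\max_{s_k\le n\le t_k}|S_n-S_{s_k}|$, so that $\pE[H_k]\le2\sqrt{t_k}\le2\sqrt{2^{1-k}t}$. On $G$ we have $Z_t(f)\ge(\frac34)^{k+1}Z_{s_k}(f)$. Also $\dE\big[\pE_f[H_kW_{0,t}]\mid\cF_{s_k}\big]=Z_{s_k}(f)\pE[H_k]$. Hence
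\[
\sum_{k\le k_*}\dE\big[\1_G\pE^\w_{f,t}[H_k]\big]\le\sum_{k\ge0}\big(\tfrac43\big)^{k+1}2\sqrt{2^{1-k}t}\le C\sqrt t,
\]
because $\frac43<\sqrt2$.
\end{proof}

\section{The polymer measure below the critical window}\label{sec:below}

We use the standard fact that a countable family of bounded Lipschitz functions determines weak convergence on $C[0,1]$; compare \cite[Section 4.2]{Gab}. By Donsker's theorem and a diagonal argument, the ``if'' part of Theorem~\ref{thm:main} therefore follows from Theorem~\ref{thm:rate}.

Given $t\le N$, let $\widetilde X$ be the path $X^{(N)}$ built from $(S_{n\vee t}-S_t)_n$ in place of $S$. It depends only on the increments after time $t$, and
\begin{equation}\label{eq:tilde}
\sup_{[0,1]}|X^{(N)}-\widetilde X|\le N^{-1/2}\max_{n\le t}|S_n| .
\end{equation}

\subsection{Convergence in probability}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
We may assume $\Theta\ge C_0$. Let $t:=\lfloor N/\Theta\rfloor$ and $\nu:=\pP^\w_{\beta,t}$, and write $\nu[\cdot]$ for the expectation. Let $G$ be the event of Proposition~\ref{prop:reg} for $f=\delta_0$, or the sure event if $t=0$. By \eqref{eq:scale}, $R_N-R_t\le C\log\Theta$, so $\Theta\le\Theta_t\le C\Theta$. Thus on $G$ the law $\bar f$ of $S_t$ under $\nu$ satisfies $[\bar f]_N^2\le C\log\Theta$.

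Put $H:=F(X^{(N)})-\nu[F(X^{(N)})]$. Then
\[
\pE^\w_{\beta,N}[F(X^{(N)})]-\nu[F(X^{(N)})]=\frac{\nu[HW_{t,N}]}{\nu[W_{t,N}]} .
\]
Given $\cF_t$, the numerator has mean $0$ and the denominator has mean $1$. By Lemma~\ref{lem:mom}(i), on $G$ both have conditional variance at most $C\log\Theta/\Theta$. The ratio is bounded by $2$. Distinguishing whether the denominator exceeds $\frac12$, we find that its $L^1$ norm on $G$ is at most $C\sqrt{\log\Theta/\Theta}$.

Next, $\widetilde X$ has the same law under $\nu$ and $\pP$. By \eqref{eq:tilde} and Proposition~\ref{prop:reg},
\[
\dE\Big[\1_G\big|\nu[F(X^{(N)})]-\pE[F(X^{(N)})]\big|\Big]\le C\sqrt{t/N}\le C\Theta^{-1/2}.
\]
The event $G^c$ contributes at most $2C_0\Theta^{-1/2}$.
\end{proof}

\subsection{Almost sure convergence}
Here $\widehat\beta<1$, $M:=2^j$ with $j$ large, and $\beta:=\beta_M$ unless stated otherwise. Constants may depend on $\widehat\beta$. We have $\sigma^2R_M\to\widehat\beta^2$ and $cj\le\Theta_n\le Cj$ for $n\le M$. Expanding the power shows that $\pE^{\otimes2}[(1+\tau)^{I_\ell}]\le(1-\tau R_\ell)^{-1}$ when $\tau R_\ell<1$.

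The variables $\eta:=(\xi-1)/\sigma$ have each moment bounded uniformly in small $\beta$. Hypercontractivity \cite[Theorem B.1]{CSZ20} then provides constants $c_p$, with $c_p\to1$ as $p\downarrow2$, such that every multilinear polynomial satisfies $\|\sum_Aa_A\prod_{i\in A}\eta_i\|_p^2\le\sum_Ac_p^{2|A|}a_A^2$. In particular,
\begin{equation}\label{eq:hyper}
\big\|\pE[HW_{0,M}]\big\|_p^2\le Q(H):=\pE^{\otimes2}\big[H(S)H(S')(1+c_p^2\sigma^2)^{I_M}\big],
\end{equation}
and $Q$ is a nonnegative quadratic form.

\begin{lemma}\label{lem:neg}
For $r\ge1$ and $x>0$, we have $\dP(\min_{n\le M}Z_n\le x)\le C_r(x^r+j^{-2})$.
\end{lemma}

\begin{proof}
Use the notation of the proof of Proposition~\ref{prop:reg} with $t=M$ and $f=\delta_0$. Hypercontractivity gives $\|Z_{t_{k_*}}-1\|_8^2\le\sum_{i\ge1}(c_8^2\sigma^2R_{t_{k_*}})^i\le Cj^{-1/2}$. So \eqref{eq:G} improves to $\dP(G^c)\le Cj^{-2}$.

Group the steps $k<k_*$ into at most $Cj/\log j$ consecutive blocks of at most $\log j$ steps. Consider a block running from $t_{k'}$ to $t_k$, and let $\rho:=Z_{t_k}/Z_{t_{k'}}$. On $G_{k'}$, the endpoint law at time $t_{k'}$ has squared energy at most $C\log j$ at scale $2t_k$, by \eqref{eq:scale}. Condition on $\cF_{t_{k'}}$ and assume $G_{k'}$. By Lemmas~\ref{lem:mom}(i) and~\ref{lem:janson}, $\rho$ has mean $1$ and variance at most $C\log j/j$, and $\rho\ge\frac34$ except with probability $Cj^{-3}$.

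Let $G'$ be the event that $G$ holds and all block ratios are at least $\frac34$. Then $\dP(G'^c)\le Cj^{-2}$. For $y\ge0$ we have $y^{-r}\1_{y\ge3/4}\le1-r(y-1)+C_r(y-1)^2$. Successive conditioning gives
\[
\dE[Z_M^{-r};G']\le\big(\tfrac43\big)^r\big(1+C_r\log j/j\big)^{Cj/\log j}\le C_r' .
\]
Finally, stopping the martingale $(Z_n)$ when it first drops to $x$ or below shows that $\dP(\min_{n\le M}Z_n\le x)\le2\dP(Z_M\le2x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:as}]
Fix a $1$-Lipschitz $F$ with $|F|\le1$, and let $H:=F(X^{(M)})-\pE[F(X^{(M)})]$.

\emph{The numerator.} Choose $p>2$ and $a>1$ with $ac_p^2\widehat\beta^2<1$, and let $\tau:=c_p^2\sigma^2$. Define $\widetilde X$ with $N=M$ and $t=\lfloor M/j\rfloor$, and let $\widetilde H:=F(\widetilde X)-\pE[F(\widetilde X)]$. Since $(1+\tau)^{I_M}$ has a bounded $a$-th moment, H\"older's inequality and \eqref{eq:tilde} give $Q(H-\widetilde H)\le Ct/M\le C/j$. The product $\widetilde H(S)\widetilde H(S')$ is centred and independent of $I_t$. Therefore
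\[
Q(\widetilde H)\le4\,\pE^{\otimes2}\big[(1+\tau)^{I_M}-(1+\tau)^{I_t}\big]\le\sum_{t<n\le M}\frac C{nj}\le\frac{C\log j}j ,
\]
where we used \eqref{eq:J} with $\tau$ in place of $\sigma^2$. By \eqref{eq:hyper} and Doob's inequality,
\begin{equation}\label{eq:num}
\big\|\max_{n\le M}|\pE[HW_{0,n}]|\big\|_p^2\le C\log j/j .
\end{equation}

\emph{Changing $\beta$.} Let $W^b$ denote the weight at disorder strength $b\in[\beta_M,\beta_{M/2}]$. This interval has length at most $Cj^{-3/2}$. Differentiating
\[
\dE[W^b_{0,M}(S)W^{b'}_{0,M}(S')]=e^{(\lambda(b+b')-\lambda(b)-\lambda(b'))I_M}
\]
in $b$ and $b'$, we find for any path functional $|H'|\le2$ that
\[
\big\|\pE[H'\partial_bW^b_{0,M}]\big\|_2^2\le C\,\pE^{\otimes2}\big[(I_M+b^2I_M^2)(1+\sigma(b)^2)^{I_M}\big]\le Cj .
\]
The last step uses $I+b^2I^2\le C_\delta b^{-2}e^{\delta b^2I}$ with a small $\delta>0$. Since $\pE[H'\partial_bW^b_{0,n}]$ is a martingale in $n$, Doob's inequality and integration in $b$ give
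\begin{equation}\label{eq:beta}
\Big\|\max_{n\le M}\sup_b\big|\pE[H'(W^b_{0,n}-W^{\beta_M}_{0,n})]\big|\Big\|_2\le C/j .
\end{equation}

\emph{Conclusion.} Choose $\varepsilon\in(0,\frac1{10})$ with $p(\frac12-2\varepsilon)>1$. Apply the Borel--Cantelli lemma to Lemma~\ref{lem:neg} with $r=2/\varepsilon$, to \eqref{eq:num}, and to \eqref{eq:beta} with $H'\in\{1,H\}$. Almost surely, for large $j$, we have $\min_{n\le M}Z_n\ge j^{-\varepsilon}$, the maximum in \eqref{eq:num} is at most $j^{-2\varepsilon}$, and the one in \eqref{eq:beta} is at most $j^{-1/4}$. Hence $|\pE^\w_{\beta_N,N}[H]|\le Cj^{-\varepsilon}$ for all $N\in(M/2,M]$.

Let $M(N)$ be the least power of $2$ with $M(N)\ge N$. Letting $F$ range over a countable family, we conclude that almost surely $X^{(M(N))}$ converges in law to $B/\sqrt2$ under $\pP^\w_{\beta_N,N}$. Now $X^{(N)}_s=\sqrt{M/N}\,X^{(M)}_{sN/M}$. Brownian scaling, applied along subsequences on which $N/M(N)$ converges, gives \eqref{eq:IP}.
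\end{proof}

\section{The polymer measure in and above the critical window}\label{sec:above}

We prove the second assertion of Theorem~\ref{thm:main}, which contains the ``only if'' part. Suppose that along a subsequence $\Theta_N(\beta_N)\le C_*$, and that the law of $X^{(N)}$ under $\pP^\w:=\pP^\w_{\beta_N,N}$ converges in probability to that of $\kappa B$. Below, $N$ is large and belongs to this subsequence. We may assume that $\beta_N$ converges. For every large $L$,
\begin{equation}\label{eq:conf}
\dP\Big(\pP^\w\big(\max_{n\le N}|S_n|>L\sqrt N\big)\le\tfrac14\Big)\to1 .
\end{equation}
We will perturb the environment inside
\[
\Lambda:=\{(n,z):N/2<n\le N,\ |z|\le2L\sqrt N\}.
\]

Let $\Lambda_j\subset\Lambda$, and let $\cG_j$ be generated by the environment outside $\Lambda_j$. Let $E_{j,b}$ be an increasing event of positive probability, determined by the environment in $\Lambda_j$. By Harris' inequality, $\dP(\cdot\mid E_{j,b})$ stochastically dominates $\dP$. Strassen's theorem then provides an environment $\w^{j,b}\ge\w$ with law $\dP(\cdot\mid E_{j,b})$. We construct it so that it agrees with $\w$ outside $\Lambda_j$, and so that the restriction of $(\w,\w^{j,b})$ to $\Lambda_j$ is independent of $\cG_j$.

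\begin{proposition}\label{prop:pert}
There are $L\ge1$ and $c\in(0,1)$ such that the following holds for all large $N$. There exist $K\ge1$, index sets $\cJ$ and $\cB$ of size at most $K/c$, and, for $j\in\cJ$ and $b\in\cB$, sets $\Lambda_j$ and events $E_{j,b}$ as above and $\cG_j$-measurable weights $w_{j,b}\ge0$, such that:
\begin{enumerate}
\item[(i)] $\dP(E_{j,b})\ge c$, and each $E_{j,b}$ is pairwise independent of all but at most $1/c$ of these events;
\item[(ii)] $\dP\big(Z_N(\w^{j,b})-Z_N(\w)\ge c\,w_{j,b}\mid\cG_j\big)\ge c$;
\item[(iii)] $\sum_{j\in\cJ}\dP(w_j\ge cZ_N)\ge cK$, where $w_j:=\sum_bw_{j,b}$.
\end{enumerate}
\end{proposition}

\subsection{Local perturbations force fluctuations}

\begin{proof}[Proof of Theorem~\ref{thm:main}, given Proposition~\ref{prop:pert}]
Let
\[
F(X):=1\wedge\Big(\min_{[1/2,1]}|X|-2L\Big)_+,\qquad Z^F:=\pE[F(X^{(N)})W_{0,N}],\qquad \Phi:=\frac{Z^F}{Z_N}.
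\]
By assumption, $\Phi\to\Phi_\infty:=\pE[F(\kappa B)]>0$ in probability. As $0\le\Phi\le1$, this gives $\Var\Phi\to0$.

The variable $Z^F$ lies in $(0,Z_N]$ and does not depend on the environment in $\Lambda$. Therefore
\[
D_{j,b}:=\Phi(\w)-\Phi(\w^{j,b})=\Phi(\w)\Big(1-\frac{Z_N(\w)}{Z_N(\w^{j,b})}\Big)\ge0 .
\]
The event $A_j:=\{w_j\ge cZ^F\}$ belongs to $\cG_j$ and contains the event in (iii). Suppose that $A_j$ and the event in (ii) hold, and that $\Phi\ge\Phi_\infty/2$. Then $Z_N(\w^{j,b})-Z_N\ge\frac12c^2\Phi_\infty(w_{j,b}/w_j)Z_N$. So $D_{j,b}\ge c'w_{j,b}/w_j$, with $c'>0$ independent of $N$. Conditioning on $\cG_j$ and summing over $b$, we get
\[
\sum_b\dE[D_{j,b}]\ge c'\big(c\,\dP(A_j)-\dP(\Phi<\Phi_\infty/2)\big).
\]
Let $T:=\sum_{j,b}\1_{E_{j,b}}$. By (i) and (iii), for large $N$,
\[
-\Cov(T,\Phi)=\sum_{j,b}\dP(E_{j,b})\,\dE[D_{j,b}]\ge c''K,\qquad \Var T\le CK^2 .
\]
The Cauchy--Schwarz inequality now bounds $\Var\Phi$ away from zero, a contradiction.
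\end{proof}

\subsection{Disorder bounded away from zero}

\begin{proof}[Proof of Proposition~\ref{prop:pert} when $\lim\beta_N>0$]
Take $K=N$ and index by the sites $(n,z)\in\Lambda$. Let $\Lambda_n$ be the slice of $\Lambda$ at time $n$, and set
\[
E_{n,z}:=\{\w_{n,z}>0\},\qquad w_{n,z}:=\pE[W_{0,N}/\xi_{n,z};S_n=z].
\]
Then (i) is clear. Choose $a>0$ with $\dP(\w_{n,z}\le-a)>0$. On this event the coupling raises $\xi_{n,z}$ by at least $e^{-\lambda(\beta_N)}(1-e^{-a\beta_N})\ge c$, which gives (ii). Finally,
\[
Z_N\pP^\w(|S_n|\le2L\sqrt N)=\sum_zw_{n,z}\xi_{n,z}
\]
has conditional mean $w_n$ given $\cG_n$. So it is at most $4w_n$ with probability at least $\frac34$. With \eqref{eq:conf}, this gives (iii).
\end{proof}

\subsection{Vanishing disorder}
Assume now that $\beta_N\to0$. Fix a large constant $\Theta_*$, let $m$ be the largest even integer with $\Theta_m(\beta_N)\ge\Theta_*$, and put $K:=N/m$. Then $m\to\infty$ and $\Theta_m\to\Theta_*$. Moreover $\frac1\pi\log K\ge R_N-R_m\ge\Theta_*-C_*$, so $K$ is as large as we wish. Constants may depend on $\Theta_*$. We choose $L$ last, and constants do not depend on it until then.

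We first show that the polymer has moderate slope in many time slabs. This requires a finite-volume version of the free energy bound of \cite{BN}, which we prove by another method in Appendix~\ref{app:free}.

\begin{lemma}\label{lem:free}
If $m$, $\Theta_m$ and $K=N/m$ exceed a universal constant, then $\dP(Z_N\ge e^{-51K}Z_m)\ge\frac9{10}$.
\end{lemma}

Let $\cJ$ be the set of integers $j$ with $[5jm,5(j+1)m]\subset[N/2,N]$, so that $K/20\le|\cJ|\le K/10$. Call $(x,y)$ \emph{admissible} if $x,y\in\Z^2_{\rm even}$, $|x|\le L\sqrt N$ and $|x-y|\le300\sqrt m$. Let $\Gamma_j$ be the event that $(S_{5jm},S_{5(j+1)m})$ is admissible.

\begin{lemma}\label{lem:slope}
We have $\sum_{j\in\cJ}\dP\big(\pP^\w(\Gamma_j)\ge\frac1{16}\big)\ge|\cJ|/8$.
\end{lemma}

\begin{proof}
Let $\Xi$ be the event that $|S_{5(j+1)m}-S_{5jm}|>300\sqrt m$ for more than half of the $j\in\cJ$. Hoeffding's inequality gives $\pP(\Xi)\le2^{|\cJ|}(4e^{-4500})^{|\cJ|/2}\le e^{-100K}$. Also $\dE\big[\pE[W_{0,N};\Xi]\mid\cF_m\big]=Z_m\pP(\Xi)$. By Markov's inequality and Lemma~\ref{lem:free}, $\pP^\w(\Xi)\le\frac14$ with probability at least $\frac45$. Together with \eqref{eq:conf}, this gives $\sum_j\pP^\w(\Gamma_j)\ge|\cJ|/4$ with probability at least $\frac34$. Thus $\dE[\pP^\w(\Gamma_j)]$ is at least $\frac3{16}$ on average over $j$, and the claim follows.
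\end{proof}

We use one fact about the critical window, which is part of \cite[Theorem 1.1]{CSZ23}. Let $\varphi:\R^2\to[0,1]$ be continuous, nonzero and supported in the unit ball. If $\sigma^2R_m=1+(\vartheta+o(1))/\log m$ as $m\to\infty$ through even integers, then
\begin{equation}\label{eq:SHF}
\frac1m\sum_{u,v\in\Z^2_{\rm even}}\varphi\Big(\frac u{\sqrt m}\Big)Z^\circ_{0,m}(u,v)\,\varphi\Big(\frac v{\sqrt m}\Big)
\end{equation}
converges in law to a variable with positive variance. This applies here with $\vartheta=-\pi\Theta_*$.

\begin{proof}[Proof of Proposition~\ref{prop:pert} when $\beta_N\to0$]
Fix $j\in\cJ$ and count time from $5jm$, so that the slab is $[0,5m]$. Let $\Lambda_j$ be the part of $\Lambda$ with times in $(m,4m)$. Let $\cB$ consist of the points of $2\lceil\sqrt m\rceil\Z^2$ within distance $L\sqrt N+3\sqrt m$ of the origin. For $|x|\le L\sqrt N$, let $b(x)\in\cB$ be a nearest such point, so that $|x-b(x)|\le3\sqrt m$.

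\emph{Step 1: the weights, and (iii).} The Markov property gives
\begin{equation}\label{eq:slab}
Z_N\pP^\w(\Gamma_j)=\sum_{(x,y)\text{ admissible}}h^-(x)h^+(y)\sum_{u,v}Z^-(x,u)\,Z^\circ_{m,4m}(u,v)\,Z^+(y,v).
\end{equation}
Here $h^-$ and $h^+$ contain the weights at times $\le0$ and $\ge5m$. The factor $Z^-(x,u)$ is the partition function from $(0,x)$ to $(m,u)$, using the times $(0,m]$. The factor $Z^+(y,v)$ is the backward one from $(5m,y)$ to $(4m,v)$, using the times $[4m,5m)$. Both fields have the law of $Z_m(\cdot,\cdot)$. Write $Z^\pm(x):=\sum_uZ^\pm(x,u)$ and
\[
a(x,y):=\frac1mh^-(x)h^+(y)Z^-(x)Z^+(y),\qquad \bar w:=\sum_{(x,y)\text{ admissible}}a(x,y).
\]
Since $q_{3m}\le C/m$, the expectation of \eqref{eq:slab} over the times $(m,4m)$ is at most $C\bar w$. Hence $Z_N\pP^\w(\Gamma_j)\le100C\bar w$ with probability at least $\frac{99}{100}$.

Call $x$ \emph{good} if
\[
[Z^-(x,\cdot)]_m\le\Theta_*Z^-(x)\qquad\text{and}\qquad\sum_{|u-x|\le\Theta_*\sqrt m}Z^-(x,u)\ge\tfrac12Z^-(x).
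\]
Define good $y$ in the same way, using $Z^+$. Consider the probability $a/\bar w$ on admissible pairs. Its $x$-marginal is proportional to $f(x)Z^-(x)$, where $f$ does not depend on the times $(0,m]$. By Proposition~\ref{prop:reg} and Markov's inequality, the expected mass of the $x$ that are not good is at most
\[
C_0\Theta_m^{-1/2}+\big(3\sqrt{\log\Theta_m}+2C_0\big)/\Theta_* .
\]
This is below $\frac1{200}$ if $\Theta_*$ is large. The same holds for $y$.

Let $w_{j,b}$ be the sum of $a(x,y)$ over the admissible pairs with $x$ and $y$ good and $b(x)=b$. It does not depend on the times $(m,4m)$, so it is $\cG_j$-measurable. We have shown that $w_j\ge\bar w/2$ with probability at least $\frac{49}{50}$. Since $\frac18-\frac1{100}-\frac1{50}>0$, Lemma~\ref{lem:slope} gives (iii).

\emph{Step 2: the events, and (i).} Let $V_b$ be the variable \eqref{eq:SHF} translated by $(2m,b)$ in space-time. Its limit is not constant, so $\dE|V_b-\dE V_b|\ge c$. By Lemma~\ref{lem:mom}(i), $\|V_b\|_2\le C$, because the uniform law on a ball of radius $\sqrt m$ has bounded energy at scale $m$.

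Let $V'_b$ be the contribution to $V_b$ of the paths that stay within distance $D\sqrt m$ of $b$. Then $\dE[V_b-V'_b]\le C/D^2$. For a large constant $D$, the increasing event $E_{j,b}:=\{V'_b>\dE V'_b\}$ therefore satisfies
\begin{equation}\label{eq:cov}
\Cov(\1_{E_{j,b}},V'_b)=\tfrac12\dE|V'_b-\dE V'_b|\ge c .
\end{equation}
The Cauchy--Schwarz inequality then gives $\dP(E_{j,b})\ge c$. For large $L$, this event is determined by the environment in $\Lambda_j$. Two such events are independent unless they have the same $j$ and their centres are within distance $2D\sqrt m$. This proves (i).

\emph{Step 3: the response, and (ii).} In this step the environment outside the times $(m,4m)$ is frozen. We may assume $w_{j,b}>0$. For good $x$, let
\[
\phi_x(u):=\frac{Z^-(x,u)}{Z^-(x)}\1_{|u-x|\le\Theta_*\sqrt m},
\]
and define $\psi_y$ in the same way from $Z^+$. These functions have mass in $[\frac12,1]$, and bounded energy at scale $3m$ by \eqref{eq:scale}. Summing over the pairs that contribute to $w_{j,b}$, set
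\[
Y:=\sum_{(x,y)}\frac{a(x,y)}{w_{j,b}}\;m\sum_{u,v}\phi_x(u)\,Z^\circ_{m,4m}(u,v)\,\psi_y(v).
\]
By \eqref{eq:slab}, $w_{j,b}Y$ is the contribution of a set of paths to $Z_N$. By Lemma~\ref{lem:mom}(iii) and convexity, $\|Y\|_2\le C$.

The conditional expectation of $Y$ given the times $(2m,3m)$ equals $m\sum_{u,v}\alpha(u,v)Z^\circ_{2m,3m}(u,v)$, where $\alpha(u,v)$ is a convex combination of the products $(\phi_x*q_m)(u)(\psi_y*q_m)(v)$. By the local limit theorem, $\alpha(u,v)\ge c/m^2$ for all even $u,v$ within distance $\sqrt m$ of $b$. So this conditional expectation is $cV'_b$ plus an increasing function of the environment. Harris' inequality and \eqref{eq:cov} give
\[
\Cov(\1_{E_{j,b}},Y)\ge c_1,
\]
with $c_1>0$ independent of $L$.

Let $Y'$ be the part of $Y$ coming from the paths that stay in $\Lambda_j$ during $(m,4m)$. Any other path counted in $Y$ travels a distance at least $L\sqrt N-C\sqrt m$ within $2m$ steps of one of its two ends. Its remaining $m$ steps contribute a factor at most $C/m$. Hence
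\[
\dE[Y-Y']\le C\,\pP\big(\max_{n\le2m}|S_n|\ge(L-C)\sqrt m\big).
\]
We now fix $L$ so large that this is at most $c_1/2$. Then $\Cov(\1_{E_{j,b}},Y')\ge c_1/2$.

Apart from the frozen variables, $Y'$ depends only on the environment in $\Lambda_j$. So $\delta:=Y'(\w^{j,b})-Y'(\w)\ge0$ satisfies
\[
\dE[\delta\mid\cG_j]=\frac{\Cov(\1_{E_{j,b}},Y')}{\dP(E_{j,b})}\ge\frac{c_1}2,\qquad \dE[\delta^2\mid\cG_j]\le\frac{\dE[Y^2]}{\dP(E_{j,b})}\le C .
\]
By the Paley--Zygmund inequality, $\dP(\delta\ge c_1/4\mid\cG_j)\ge c$. The coupling lowers the weight of no path, so $Z_N(\w^{j,b})-Z_N(\w)\ge w_{j,b}\delta$. This proves (ii).
\end{proof}

\appendix
\section{Second moment estimates}\label{app:mom}

\begin{proof}[Proof of Lemma~\ref{lem:mom}]
Write $\Theta=\Theta_\ell$ and $R=R_\ell$, so that $1-\sigma^2R=\sigma^2\Theta$. Let
\[
U_n(z):=\sum_{k\ge0}\sigma^{2k}\sum_{\substack{n_1+\dots+n_k=n\\z_1+\dots+z_k=z}}\ \prod_{i=1}^kq_{n_i}(z_i)^2,\qquad U_n:=\sum_zU_n(z),
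\]
where all $n_i\ge1$ and the term $k=0$ is $\1_{n=0,z=0}$. For $n\le\ell$ we claim that
\begin{equation}\label{eq:U}
\sigma^2\sum_{i=0}^\ell U_i\le\frac1\Theta,\qquad \sigma^2nU_n\le\frac1{\pi\Theta^2},\qquad \sigma^2n^2U_n(z)\le C .
\end{equation}
The first bound is a geometric series. For the second, write $n=\sum_in_i$ and use $n_iu_{n_i}\le1/\pi$. This gives $nU_n\le\frac1\pi\sum_kk\sigma^{2k}R^{k-1}=1/(\pi\sigma^2\Theta^2)$.

For the third, write $n^2=\sum_in_i^2+\sum_{i\ne i'}n_in_{i'}$. We have $n_1^2q_{n_1}^2\le C$, and for all $n',z'$,
\[
\sum_{n_1+n_2=n'}\ \sum_{z_1+z_2=z'}n_1n_2\,q_{n_1}(z_1)^2q_{n_2}(z_2)^2\le Cn'q_{n'}(z')\le C .
\]
Hence
\[
\sigma^2n^2U_n(z)\le C\sigma^2\sum_k\sigma^{2k}\big(kR^{k-1}+k(k-1)R^{k-2}\big)=C(\Theta^{-2}+2\Theta^{-3}).
\]

(i) Let $a_n:=|f*q_n|_2^2\le\frac1{\pi n}$ and $J_n:=\sigma^2\sum_{i=1}^na_iU_{n-i}$. Expand $(1+\sigma^2)^{I_n}=\prod_{i\le n}(1+\sigma^2\1_{S_i=S'_i})$ and sort the terms by their last selected time. Using \eqref{eq:U}, and $n=i+(n-i)$ for the last bound, we get for $n\le\ell$
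\begin{equation}\label{eq:J}
\pE_f^{\otimes2}[(1+\sigma^2)^{I_n}]=1+\sum_{i=1}^nJ_i,\qquad \sum_{i=1}^\ell J_i\le\frac{[f]_\ell^2}\Theta,\qquad nJ_n\le\frac1{\pi\Theta}\Big(1+\frac{[f]_\ell^2}\Theta\Big).
\end{equation}
This proves (i), since $\Var\pE_f[HW_{0,\ell}]=\pE_f^{\otimes2}\big[H(S)H(S')((1+\sigma^2)^{I_\ell}-1)\big]$.

(ii) For $1\le n\le\ell$, the same expansion gives
\[
\dE|Z_\ell(f,\cdot)*q_n|_2^2=a_{\ell+n}+\sum_{i=1}^\ell J_iu_{\ell+n-i}\le\frac C\ell\Big(1+\frac{[f]_\ell^2}\Theta\Big)\Big(1+\log\frac\ell n\Big).
\]
Here we used the bound on $\sum_iJ_i$ for $i\le\ell/2$, and the bound on $iJ_i$ for $i>\ell/2$. Summing over $n\le r$ proves (ii).

(iii) The mean is at most $m\max q_{3m}\le C$. The variance equals
\[
m^2\sigma^2\sum_{0<n\le n'<3m}\ \sum_{z,z'}(\phi*q_n)(z)^2\,U_{n'-n}(z'-z)\,(\psi*q_{3m-n'})(z')^2 .
\]
One of $n$, $3m-n'$ and $n'-n$ is at least $m$. In the first case $(\phi*q_n)^2\le C/m^2$, and by \eqref{eq:U} these terms contribute at most $C[\psi]_\ell^2$. The second case is symmetric. In the third case the last bound in \eqref{eq:U} gives $C[\phi]_\ell^2[\psi]_\ell^2$.
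\end{proof}

\section{A lower bound on the partition function}\label{app:free}

We give the walk a small random drift that makes two independent copies transient beyond the scale $m$. The idea comes from the unpredictable paths of \cite{BPP,HM}.

\begin{proof}[Proof of Lemma~\ref{lem:free}]
Condition on $\cF_m$ and let $f$ be the endpoint law at time $m$. By Proposition~\ref{prop:reg}, $[f]_m^2\le9\log\Theta_m$ except with probability $C_0\Theta_m^{-1/2}$, and we assume this bound. The ratio $Z_N/Z_m$ has the law of $Z_\ell(f)$, where $\ell:=N-m$.

The sum and the difference of the two coordinates of $S$ are independent simple walks on $\Z$. We call them the first and second components, and we let $\epsilon_n=\pm1$ be the steps of the first. Let $\zeta_{k,i}$ be i.i.d.\ uniform on $[-1,1]$ and set
\[
d_n:=\frac{\1_{n>m}}{\sqrt m}\sum_{k\ge0}2^{-k/4}\zeta_{k,\lceil n/(2^km)\rceil},\qquad\text{so that}\quad|d_n|\le\frac7{\sqrt m}.
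\]
Let $\nu$ be the joint law of $(\zeta,S)$ under which $S_0\sim f$ and, given $\zeta$, the steps are independent, $\epsilon_n$ has mean $d_n$, and the second component is unchanged. We claim that, for $n\ge0$ and $j\ge1$,
\begin{equation}\label{eq:v}
\nu^{\otimes2}\big(S_{n+j}=S'_{n+j}\mid(S_i,S'_i)_{i\le n}\big)\le v_j:=
\begin{cases}\frac1{\pi j}\big(1+\frac Cm+\frac Cj\big),&j<4m,\\[2pt]\frac Cj\big(\frac mj\big)^{1/4},&j\ge4m.\end{cases}
\end{equation}

For $j<4m$, condition also on both drifts. A step with mean $d$ has a characteristic function of squared modulus $1-(1-d^2)\sin^2s$. By the Cauchy--Schwarz inequality and Plancherel's identity, the probability is at most
\[
\Big(\frac1{2\pi}\int_{-\pi}^\pi e^{-j(1-49/m)\sin^2s}\,ds\Big)^2 .
\]
The claim follows since $\frac1{2\pi}\int_{-\pi}^\pi e^{-y\sin^2s}ds=(\pi y)^{-1/2}(1+O(1/y))$.

For $j\ge4m$, choose $k$ with $2^{k+2}m\le j<2^{k+3}m$, and put $h:=2^km$ and $a:=2^{-k/4}/\sqrt m$. The interval $(n+m,n+j]$ contains some $\Pi=((i-1)h,ih]$. Condition on everything except $\zeta_{k,i}$, the steps $(\epsilon_r)_{r\in\Pi}$, and the second component of $S$ after time $n$. Then $\zeta_{k,i}$ is still uniform. The second components match with probability at most $C/\sqrt j$, independently of the first.

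Let $T$ be the number of $r\in\Pi$ with $\epsilon_r=1$, and let $P_s$ be the conditional law given $\zeta_{k,i}=s$. Each $P_s(\epsilon_r=1)$ has derivative $a/2$ in $s$. So for integers $0\le x\le h/2$,
\[
\frac d{ds}P_s(T>x)\ge\frac a2\sum_{r\in\Pi}P_s(T=x,\,\epsilon_r=-1)\ge\frac{ah}4P_s(T=x).
\]
Integrating gives $\frac12\int_{-1}^1P_s(T=x)\,ds\le2/(ah)$, and the case $x>h/2$ is symmetric. Since $2/(ah)\le Cj^{-1/2}(m/j)^{1/4}$, this proves \eqref{eq:v}.

We have $\sum_jv_j\le R_m+C_1$ and $\sum_{j>m}v_j\le C_1$ for a universal $C_1$. There is no drift up to time $m$, so $\sum_{n\ge1}\nu^{\otimes2}(S_n=S'_n)\le[f]_m^2+C_1$. Expanding $(1+\sigma^2)^{I_\ell}$ and applying \eqref{eq:v} between successive selected times gives
\[
\Var\nu[W_{0,\ell}]\le\sigma^2\big([f]_m^2+C_1\big)\sum_{k\ge0}\big(\sigma^2(R_m+C_1)\big)^k\le\frac{9\log\Theta_m+C_1}{\Theta_m-C_1}.
\]
The likelihood ratio $\mathcal L:=\prod_{n\le\ell}(1+d_n\epsilon_n)$ satisfies $\nu[\mathcal L]\le e^{49K}$. Hence $\dE\,\nu[W_{0,\ell};\mathcal L>e^{50K}]\le e^{-K}$. If $\Theta_m$ and $K$ are large, then with probability at least $\frac{19}{20}$ we have both $\nu[W_{0,\ell}]\ge\frac34$ and $\nu[W_{0,\ell};\mathcal L>e^{50K}]\le\frac14$. On this event,
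\[
Z_\ell(f)=\nu[W_{0,\ell}/\mathcal L]\ge\tfrac12e^{-50K}\ge e^{-51K}.\qedhere
\]
\end{proof}

\begin{thebibliography}{BCC$^+$26}
\bibitem[BCC$^+$26]{KPZ} Q. Berger, F. Caravenna, J. Clark, A. Dunlap, Y. Gu, Z. Liu, S. Nakajima, R. Sun, L.-C. Tsai, Z. Xie and N. Zygouras. The critical 2D KPZ process. arXiv:2610.31614, 2026.
\bibitem[BCT25]{BCT} Q. Berger, F. Caravenna and N. Turchi. Strong disorder for Stochastic Heat Flow and 2D directed polymers. arXiv:2508.02478, 2025.
\bibitem[BN26]{BN} Q. Berger and S. Nakajima. Sharp behavior of the free energy for the two-dimensional directed polymer model. arXiv:2605.30707, 2026.
\bibitem[BPP98]{BPP} I. Benjamini, R. Pemantle and Y. Peres. Unpredictable paths and percolation. \emph{Ann. Probab.} 26, 1998.
\bibitem[CCR23]{CCR} F. Caravenna, F. Cottini and M. Rossi. Quasi-critical fluctuations for 2d directed polymers. arXiv:2307.02453, 2023.
\bibitem[CD24]{CD} C. Cosco and A. Donadini. On the central limit theorem for the log-partition function of 2D directed polymers. arXiv:2402.14647, 2024.
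\bibitem[CM24]{CM} J. Clark and B. Mian. Continuum polymer measures corresponding to the critical 2d stochastic heat flow. Preprint, 2024.
\bibitem[CSY03]{CSY} F. Comets, T. Shiga and N. Yoshida. Directed polymers in a random environment: path localization and strong disorder. \emph{Bernoulli} 9, 2003.
\bibitem[CSZ17]{CSZ17} F. Caravenna, R. Sun and N. Zygouras. Universality in marginally relevant disordered systems. \emph{Ann. Appl. Probab.} 27, 2017.
\bibitem[CSZ20]{CSZ20} F. Caravenna, R. Sun and N. Zygouras. The two-dimensional KPZ equation in the entire subcritical regime. \emph{Ann. Probab.} 48, 2020.
\bibitem[CSZ23]{CSZ23} F. Caravenna, R. Sun and N. Zygouras. The critical 2d Stochastic Heat Flow. \emph{Invent. Math.} 233, 2023.
\bibitem[CY06]{CY} F. Comets and N. Yoshida. Directed polymers in random environment are diffusive at weak disorder. \emph{Ann. Probab.} 34, 2006.
\bibitem[Fen12]{Fe} Z. S. Feng. Diffusivity of rescaled random polymer in random environment in dimensions 1 and 2. arXiv:1201.6215, 2012.
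\bibitem[Gab21]{Gab} S. Gabriel. Central limit theorems for the $(2+1)$-dimensional directed polymer in the weak disorder limit. arXiv:2104.07755, 2021.
\bibitem[GT26]{GT} Y. Gu and L.-C. Tsai. Log log fluctuations of the Stochastic Heat Flow. arXiv:2603.03246, 2026.
\bibitem[HM98]{HM} O. H\"aggstr\"om and E. Mossel. Nearest-neighbor walks with low predictability profile and percolation in $2+\varepsilon$ dimensions. \emph{Ann. Probab.} 26, 1998.
\bibitem[Jan90]{Ja} S. Janson. Poisson approximation for large deviations. \emph{Random Structures Algorithms} 1, 1990.
\bibitem[LX26]{LX} Z. Liu and Z. Xie. Moments comparison inequalities for critical 2d Stochastic Heat Flow, polymers and GMC. arXiv:2609.12820, 2026.
\bibitem[NP95]{NP} C. M. Newman and M. S. T. Piza. Divergence of shape fluctuations in two dimensions. \emph{Ann. Probab.} 23, 1995.
\bibitem[RW15]{RW} O. Riordan and L. Warnke. The Janson inequalities for general up-sets. \emph{Random Structures Algorithms} 46, 2015.
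\bibitem[WA90]{WA} J. Wehr and M. Aizenman. Fluctuations of extensive functions of quenched random couplings. \emph{J. Stat. Phys.} 60, 1990.
\end{thebibliography}
\end{document}
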